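\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}

\title{Monotone Weights and Critical Siphons in Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deshpande and Gopalkrishnan proved that a minimal critical siphon of a reaction
network is drainable or self-replicable, and that in a consistent network the
critical, drainable and self-replicable sets coincide. Their proof rests on an
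analysis of Gaussian elimination for a class of sign-patterned matrices. We give
a short proof from first principles, in the same generality. A set that is neither
drainable nor self-replicable carries two weightings of its species, one that no
reaction raises and one that no reaction lowers. Subtracting a multiple of the
second from the first yields a smaller siphon or a conservation law. The argument
also shows that every nonempty critical set is self-replicable or contains a
nonempty drainable siphon.
\end{abstract}

\section{Introduction}

Fix a real number $c>0$, and consider the network
\[
X\to Y,\qquad Y\to cX.
\]
Neither species can be made when both are absent, so $\{X,Y\}$ is a
\textbf{siphon}. Firing the first reaction $p$ times and the second $q$ times
changes the population by $(cq-p,\;p-q)$. Choose $p/q$ strictly between $1$ and $c$.
If $c>1$ then both species gain, and the siphon is \textbf{self-replicable}. If
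$c<1$ then both lose, and it is \textbf{drainable}. If $c=1$ then neither outcome
is possible, because the total amount $x+y$ is conserved. A siphon that supports
no nonzero conservation law with nonnegative coefficients is \textbf{critical}.

Can a critical siphon be neither drainable nor self-replicable? The main theorem
of Deshpande and Gopalkrishnan~\cite[Theorem~5.3]{DG} says that a minimal one
cannot. The question comes from the study of persistence, where critical siphons
are the candidates for extinction~\cite{ADS}.

The proof in~\cite{DG} builds one reaction pathway for each species of the siphon,
and assembles their effects into a square matrix with negative diagonal and
positive off-diagonal entries. The matrix is perturbed so that it has the correct
kernel. It is then handled by a ``Convex Rank-Nullity Theorem,'' whose proof
follows signs through Gaussian elimination. To our knowledge this has remained the
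only proof in the literature.

The example suggests another route. For $c<1$, what prevents self-replication is
that no reaction raises $x+y$. For $c>1$, what prevents draining is that no
reaction lowers it. By linear duality, such monotone weights are the only
obstructions in any network. Moreover, the support of a weight that is never
raised is a siphon. So if $u$ is never raised and $v$ is never lowered, we subtract
from $u$ the largest multiple of $v$ that leaves it nonnegative. What remains is
never raised and has lost a species, so on a minimal siphon it must be zero. Then
$u$ is a multiple of $v$, and is therefore conserved.

This paper does the following.
\begin{itemize}
\item It proves all three parts of \cite[Theorem~5.3]{DG}, for arbitrary
nonnegative real stoichiometric coefficients (Theorem~\ref{thm:main}). The proof
needs no closures, auxiliary square matrix, ranks or elimination. It assumes no
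outside result beyond calculus, since the one duality statement it uses is proved
in a few lines (Lemma~\ref{lem:ville}).
\item It extends the dichotomy from minimal critical siphons to all critical sets
(Corollary~\ref{cor:all}).
\item It recovers, by the same means, the Convex Rank-Nullity Theorem
(Remark~\ref{rmk:crn}) and the persistence criterion of~\cite{DG}
(Theorem~\ref{thm:pers}). Neither is needed for the main result.
\end{itemize}
The individual tools are classical, and are credited in Section~\ref{sec:related}.

\section{Preliminaries}

The definitions of networks, pathways and siphons follow~\cite{DG}.

\begin{notation}
We write $\N=\{0,1,2,\dots\}$ and $\supp w=\{i\mid w_i\neq0\}$. Inequalities
between vectors hold in every coordinate. In particular, $w>0$ means that all
coordinates of $w$ are positive. A vector written to the left of a matrix is a row.
\end{notation}

\begin{definition}
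A \emph{positive reaction network} $G=(S,\RR)$ consists of a finite set $S$ of
species and a finite set $\RR$ of reactions $y\to y'$, where
$y,y'\in\R^S_{\geq0}$. Its \emph{stoichiometric matrix} $\Gamma$ has one row
$y'-y$ for each reaction. For $T\subseteq S$, the columns indexed by $T$ form the
matrix $\Gamma_T$. The network is \emph{consistent} if $c\,\Gamma=0$ for some
$c\in\R^\RR_{>0}$.
\end{definition}

From now on, $G=(S,\RR)$ is a positive reaction network.

\begin{definition}
A \emph{dilution} of a reaction $y\to y'$ is a pair $y+p\to y'+p$ with
$p\in\R^S_{\geq0}$. A \emph{reaction pathway} is a chain
$z(0)\to z(1)\to\dots\to z(k)$ of dilutions of reactions of $G$. Its \emph{effect}
is the vector $z(k)-z(0)$.
\end{definition}

\begin{lemma}\label{lem:path}
The effects of reaction pathways are exactly the vectors $a\Gamma$ with $a\in\N^\RR$.
\end{lemma}
\begin{proof}
Each step of a pathway adds a row of $\Gamma$. Conversely, given $a$, list the
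reactions with the multiplicities $a$ as $y(1)\to y'(1),\dots,y(k)\to y'(k)$. The
vectors $z(j)=\sum_{l\leq j}y'(l)+\sum_{l>j}y(l)$, for $0\leq j\leq k$, form a
pathway with effect $a\Gamma$.
\end{proof}

\section{Siphons and Weights}

\begin{definition}
A \emph{weight on} $T\subseteq S$ is a nonzero vector $w\in\R^S_{\geq0}$ with
$\supp w\subseteq T$. It is \emph{nonincreasing} if $\Gamma w\leq0$,
\emph{nondecreasing} if $\Gamma w\geq0$, and \emph{conserved} if $\Gamma w=0$.
\end{definition}

The entries of $\Gamma w$ are the changes $w\cdot y'-w\cdot y$ in total weight
caused by the reactions. Conserved weights are the positive conservation laws
of~\cite{DG}.

\begin{definition}
A set $T\subseteq S$ is
\begin{enumerate}
\item a \emph{siphon} if, for each reaction $y\to y'$, whenever $y$ vanishes on $T$
so does $y'$;
\item \emph{critical} if there is no conserved weight on $T$;
\item \emph{self-replicable} if some pathway has an effect that is positive at
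every $i\in T$;
\item \emph{drainable} if some pathway has an effect that is negative at every
$i\in T$.
\end{enumerate}
A \emph{minimal critical siphon} is a nonempty critical siphon that properly
contains no other nonempty critical siphon.
\end{definition}

Subsets of critical sets are critical, since a weight on a subset of $T$ is a
weight on $T$.

\begin{lemma}\label{lem:siphon}
If $w\in\R^S_{\geq0}$ and $\Gamma w\leq0$, then $\supp w$ is a siphon.
\end{lemma}
\begin{proof}
Let $y\to y'$ be a reaction with $y$ vanishing on $\supp w$. Then
$w\cdot y'\leq w\cdot y=0$. As $w$ and $y'$ are nonnegative, $y'$ vanishes on
$\supp w$.
\end{proof}

\section{A Theorem of the Alternative}

The next lemma is Ville's theorem~\cite{Ville}. We include a standard proof.

\begin{lemma}\label{lem:ville}
For a real $m\times n$ matrix $M$ with $n\geq1$, exactly one of the following holds:
\begin{enumerate}
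\item[(i)] $aM>0$ for some $a\in\N^m$;
\item[(ii)] $Mw\leq0$ for some nonzero $w\in\R^n_{\geq0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If both held, we would have $0<(aM)w=a(Mw)\leq0$. Suppose that (ii) fails. Write
$s_+=\max(s,0)$, applied coordinatewise to vectors. Let $w$ minimize
$f(w)=\|(Mw)_+\|^2$ on the simplex with vertices $e_1,\dots,e_n$, and put
$a=(Mw)_+$. Then $a\neq0$, because (ii) fails. The function $(s_+)^2$ has
derivative $2s_+$, so the derivative of $f$ at $w$ in the direction $e_j-w$ is
$2aM(e_j-w)$. This is nonnegative by the choice of $w$. Hence
\[
(aM)_j\geq aMw=\|a\|^2>0\qquad\text{for every }j.
\]
These strict inequalities survive replacing $a$ by a nearby nonnegative rational
vector. Clearing denominators gives (i).
\end{proof}

\begin{corollary}\label{cor:dual}
A nonempty set $T\subseteq S$ is self-replicable iff there is no nonincreasing
weight on $T$. It is drainable iff there is no nondecreasing weight on $T$.
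\end{corollary}
\begin{proof}
By Lemma~\ref{lem:path}, self-replicability is alternative (i) for $M=\Gamma_T$,
and drainability is alternative (i) for $M=-\Gamma_T$. Extended by zero outside
$T$, the vectors $w$ in alternative (ii) are the weights in question.
\end{proof}

\section{The Main Result}

\begin{theorem}[{\cite[Theorem~5.3]{DG}}]\label{thm:main}
Let $G=(S,\RR)$ be a positive reaction network, and let $T\subseteq S$ be nonempty.
\begin{enumerate}
\item If $T$ is drainable or self-replicable, then $T$ is critical.
\item If $T$ is a minimal critical siphon, then $T$ is drainable or self-replicable.
\item If $G$ is consistent, then $T$ is critical iff it is drainable iff it is
self-replicable.
\end{enumerate}
\end{theorem}
\begin{proof}
1. A conserved weight on $T$ is both nonincreasing and nondecreasing, so by
Corollary~\ref{cor:dual} it rules out both properties.

\medskip\noindent
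2. Suppose that $T$ has neither property. Corollary~\ref{cor:dual} gives weights
$u,v$ on $T$ with $\Gamma u\leq0\leq\Gamma v$. Put
\begin{equation}\label{eq:sub}
t=\min\{u_i/v_i\mid v_i>0\}\geq0,\qquad w=u-tv.
\end{equation}
Then $w\geq0$ and $\Gamma w=\Gamma u-t\,\Gamma v\leq0$, so $\supp w$ is a siphon by
Lemma~\ref{lem:siphon}. It lies in $T$, so it is critical, and it omits any species
that attains the minimum in~\eqref{eq:sub}. By minimality of $T$ it is empty. Thus
$u=tv$, and $0\geq\Gamma u=t\,\Gamma v\geq0$. So $u$ is a conserved weight on the
critical set $T$, a contradiction.

\medskip\noindent
3. Take $c>0$ with $c\,\Gamma=0$. Every weight $w$ satisfies $c(\Gamma w)=0$, so
either of $\Gamma w\leq0$ and $\Gamma w\geq0$ forces $\Gamma w=0$. The
nonincreasing, nondecreasing and conserved weights are therefore the same, and
Corollary~\ref{cor:dual} finishes the proof.
\end{proof}

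\begin{example}
For the network $X\to2Y$, $2X\to Y$ of \cite[Example~5.4]{DG}, the siphon $\{X,Y\}$
is critical but not minimal. The weight $u=(1,0)$ is nonincreasing and $v=(0,1)$
is nondecreasing, so this siphon is neither self-replicable nor drainable. Here
\eqref{eq:sub} gives $t=0$, and $\supp w$ is the smaller siphon $\{X\}$, which is
drainable.
\end{example}

A drainable siphon can always be found in this situation.

\begin{corollary}\label{cor:all}
A nonempty critical set $T$ that is not self-replicable contains a nonempty siphon
that is drainable and not self-replicable.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:dual} there are nonincreasing weights on $T$. Choose one,
$u$, whose support $Z$ is minimal under inclusion. Then $Z$ is a nonempty siphon by
Lemma~\ref{lem:siphon}, and it is not self-replicable by Corollary~\ref{cor:dual}.
If $Z$ is not drainable, take a nondecreasing weight $v$ on $Z$ and define $w$
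by~\eqref{eq:sub}. Then $w\geq0$, $\Gamma w\leq0$ and $\supp w\subsetneq Z$, so
$w=0$ by the choice of $u$. As before, $u$ is conserved, although $T$ is critical.
\end{proof}

\begin{remark}\label{rmk:crn}
The same subtraction proves the Convex Rank-Nullity
Theorem~\cite[Theorem~4.9]{DG}. Let $A$ be an $n\times n$ matrix with positive
off-diagonal entries, and let $C$ be the cone generated by its rows. Assume that
$C\cap\R^n_{>0}=\emptyset$ and $\ker A\cap\R^n_{\geq0}=\{0\}$. The claim is that
$\R^n_{<0}\subseteq C$.

Lemma~\ref{lem:ville} gives a nonzero $u\geq0$ with $Au\leq0$. If some $b<0$ lies
outside the closed convex cone $C$, then separating $b$ from $C$ gives $v$ with
$Av\geq0$ and $b\cdot v<0$. This $v$ has a positive coordinate, so \eqref{eq:sub}
defines a vector $w\geq0$ with $Aw\leq0$ and $w_k=0$ for some $k$. Now
$0\geq(Aw)_k=\sum_{j\neq k}A_{kj}w_j$ forces $w=0$. Hence $0\geq Au=tAv\geq0$,
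contrary to the assumption on $\ker A$.
\end{remark}

\section{Persistence}

Given rate constants $k_{y\to y'}>0$, mass-action kinetics is the system
\[
\dot x=F(x)=\sum_{y\to y'\in\RR}k_{y\to y'}\,x^y\,(y'-y),
\qquad x^y=\prod_{i\in S}x_i^{y_i},\quad 0^0=1.
\]
As in~\cite{DG}, we call $G$ \emph{persistent} if, whatever the rate constants, no
solution $x\colon[0,\infty)\to\R^S_{\geq0}$ with $x(0)>0$ has an omega-limit point
with a zero coordinate.

\begin{theorem}[{\cite[Theorem~6.2]{DG}}]\label{thm:pers}
If $G$ has no nonempty drainable siphon, then $G$ is persistent.
\end{theorem}
\begin{proof}
Suppose that $x(0)>0$, that $x(t_n)\to z$ with $t_n\to\infty$, and that
$Z=\{i\mid z_i=0\}$ is nonempty.

The set $Z$ is a siphon. This is due to Angeli, De Leenheer and Sontag~\cite{ADS};
we give an argument that allows fractional exponents. If $Z$ is not a siphon, some
reaction has positive rate at $z$ and produces a species $i\in Z$ without consuming
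it. Every reaction that consumes $i$ has rate zero at $z$, so $F_i(z)>0$. By
continuity there are $r,\eta,K>0$ such that $F_i\geq\eta$ and $\|F\|\leq K$ at all
nonnegative points within distance $2r$ of $z$. For large $n$ the point $x(t_n)$ is
within $r$ of $z$, so the solution is within $2r$ of $z$ throughout
$[t_n-r/K,\,t_n]$. Then $x_i(t_n)\geq\eta r/K$, which contradicts $z_i=0$.

By hypothesis $Z$ is not drainable, so Corollary~\ref{cor:dual} gives a
nondecreasing weight $v$ on $Z$. Since $v\cdot F\geq0$, we obtain
$0=v\cdot z\geq v\cdot x(0)>0$, a contradiction.
\end{proof}

By Theorem~\ref{thm:main}(3), a consistent network with no nonempty self-replicable
siphon is therefore persistent. This covers the weakly-reversible networks without
such siphons: there every reaction lies on a directed cycle of reactions, and
summing these cycles shows consistency.

\section{Related Work}\label{sec:related}

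Theorems~\ref{thm:main} and~\ref{thm:pers}, and the notions of drainable and
self-replicable set, belong to Deshpande and Gopalkrishnan~\cite{DG}. Their proof
also uses a theorem of the alternative, that of Gordan, but only to characterize
critical sets. Dualizing the other two properties is what removes the matrix
analysis here. Marcondes de Freitas, Feliu and Wiuf~\cite{MFW} use parts 1 and 2 of
the theorem and refer to~\cite{DG} for the proof. They also make explicit the
passage from pathways to sums of reaction vectors, which is our
Lemma~\ref{lem:path}. Avram, Adenane, Basnarkov and Horvath~\cite{AABH} quote the
dichotomy when comparing siphons with epidemic strains and autocatalytic cores.

The tools we have used come from several places.
\begin{itemize}
\item Monotone weights and their dual characterizations are standard in the
structure theory of Petri nets; see Memmi and Roucairol~\cite{MR} and the survey of
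Silva, Teruel and Colom~\cite{STC}. Lemma~\ref{lem:siphon} is folklore in that
subject, and Ezpeleta, Couvreur and Silva~\cite{ECS} compute siphons from systems
of linear inequalities. The argument for part 3 is the usual proof that a
consistent, structurally bounded net is conservative.
\item Linear duality has also been used to relate autocatalysis to the absence of
mass-like conservation laws, for example by Blokhuis, Lacoste and Nghe~\cite{BLN}.
\item Subtracting a multiple of one vector from another until a coordinate vanishes
is a familiar step in Perron--Frobenius theory. Remark~\ref{rmk:crn} is close to
standard facts about irreducible $M$-matrices~\cite[Chapter~6]{BP}.
\item The sum of squared positive parts in Lemma~\ref{lem:ville} is a classical
device for proving the minimax theorem; compare Brown and von Neumann~\cite{BvN}.
\end{itemize}
What we believe to be new is the proof of part 2, which applies the subtraction
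directly to the two dual weights, and its extension in Corollary~\ref{cor:all}.

A proof of the persistence conjecture for weakly-reversible networks, which
motivated~\cite{DG}, was recently announced in~\cite{OAI}. We make no use of it.
Theorem~\ref{thm:main} is a statement about stoichiometry, and does not assume
weak reversibility.

\begin{thebibliography}{99}

\bibitem{ADS} D.~Angeli, P.~De Leenheer and E.~D.~Sontag, \emph{A Petri net
approach to the study of persistence in chemical reaction networks}, Math. Biosci.
\textbf{210} (2007), 598--618.

\bibitem{AABH} F.~Avram, R.~Adenane, L.~Basnarkov and A.~Horvath, \emph{On the
similarity between epidemiologic strains, minimal self-replicable siphons, and
autocatalytic cores in (chemical) reaction networks: towards a unifying framework},
arXiv:2510.26526 (2025).

\bibitem{BP} A.~Berman and R.~J.~Plemmons, \emph{Nonnegative Matrices in the
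Mathematical Sciences}, SIAM, 1994.

\bibitem{BLN} A.~Blokhuis, D.~Lacoste and P.~Nghe, \emph{Universal motifs and the
diversity of autocatalytic systems}, Proc. Natl. Acad. Sci. USA \textbf{117}
(2020), 25230--25236.

\bibitem{BvN} G.~W.~Brown and J.~von Neumann, \emph{Solutions of games by
differential equations}, Contributions to the Theory of Games I, Princeton
University Press, 1950, 73--79.

\bibitem{DG} A.~Deshpande and M.~Gopalkrishnan, \emph{Autocatalysis in reaction
networks}, Bull. Math. Biol. \textbf{76} (2014), 2570--2595; arXiv:1309.3957.

\bibitem{ECS} J.~Ezpeleta, J.~M.~Couvreur and M.~Silva, \emph{A new technique for
finding a generating family of siphons, traps and st-components. Application to
colored Petri nets}, Advances in Petri Nets 1993, LNCS 674, Springer, 1993, 126--147.

\bibitem{MFW} M.~Marcondes de Freitas, E.~Feliu and C.~Wiuf, \emph{Intermediates,
catalysts, persistence, and boundary steady states}, J. Math. Biol. \textbf{74}
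(2017), 887--932; arXiv:1509.06034.

\bibitem{MR} G.~Memmi and G.~Roucairol, \emph{Linear algebra in net theory}, Net
Theory and Applications, LNCS 84, Springer, 1980, 213--223.

\bibitem{OAI} OpenAI, \emph{Boundedness and persistence of weakly reversible
mass-action systems}, preprint, 25 September 2026, \url{github.com/openai/math}.

\bibitem{STC} M.~Silva, E.~Teruel and J.~M.~Colom, \emph{Linear algebraic and
linear programming techniques for the analysis of place/transition net systems},
Lectures on Petri Nets I: Basic Models, LNCS 1491, Springer, 1998, 309--373.

\bibitem{Ville} J.~Ville, \emph{Sur la th\'eorie g\'en\'erale des jeux o\`u
intervient l'habilet\'e des joueurs}, in \'E.~Borel, Trait\'e du calcul des
probabilit\'es et de ses applications, vol.~IV, fasc.~2, Gauthier-Villars, 1938,
105--113.

\end{thebibliography}
\end{document}
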